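# A short proof of the Hansen–Reynaud-Bouret–Rivoirard oracle inequality for point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen, Reynaud-Bouret and Rivoirard proved an oracle inequality for the Lasso with data-driven weights for multivariate counting processes. It rests on their Bernstein inequality with an observable variance term. We give a short, self-contained proof of both results, with better constants. Their variance term satisfies an elementary inequality that allows a single exponential estimate, integrated over its parameter, to replace two deviation bounds, an optimization lemma and a peeling argument.

## 1. Statements

We work on a filtered probability space satisfying the usual conditions. Let $N=(N^{(1)},\dots,N^{(M)})$ be a multivariate counting process in the standard sense [3]: it has finitely many jumps on bounded intervals, and no two coordinates jump together. Let $\lambda^{(m)}$ be its predictable intensities, with $\Lambda_t^{(m)}=\int_0^t\lambda_s^{(m)}ds<\infty$ a.s. Write

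$$H\bullet X_t=\sum_{m=1}^M\int_{(0,t]}H_s^{(m)}\,dX_s^{(m)},$$

and apply functions to $H$ coordinatewise. The only fact about point processes that we use is the defining property of the intensity:

$$\mathbb E[Y\bullet N_\infty]=\mathbb E[Y\bullet\Lambda_\infty]\qquad\text{for all predictable }Y\ge0.\tag{1}$$

Throughout, fix $x>0$, $\varepsilon>0$, and a real number $\mu$ such that

$$\kappa:=\mu-(e^\mu-\mu-1)>0.$$

This forces $\mu>0$. For $\rho\ge1$, put

$$p(\rho)=\Big(1+\frac{\log\rho}{\log(1+\varepsilon)}\Big)e^{-x}.$$

### The oracle inequality

Fix $T>0$ and a finite family $(H_j)_{j\in\Phi}$ of predictable $\mathbb R^M$-valued processes. In [8] these are the images $\psi(\varphi)$ of the dictionary functions under a linear map $\psi$. Define

$$\langle H,K\rangle=\sum_m\int_0^T H_t^{(m)}K_t^{(m)}dt,\qquad G_{jk}=\langle H_j,H_k\rangle,\qquad b_j=H_j\bullet N_T.$$

Given weights $d_j\geq 0$, the Lasso estimator and the loss are

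$$\hat a\in\mathop{\rm argmin}_{a\in\mathbb R^\Phi}\Big\{a'Ga-2a'b+2\sum_jd_j|a_j|\Big\},\qquad R(a)=\Big\|\sum_ja_jH_j-\lambda\Big\|^2.$$

Let $c$, $B_j$, $q_j$ be positive constants, and set

$$Q_j=H_j^2\bullet N_T,\qquad H_j^*=\sup_{m,\,t\le T}|H_{j,t}^{(m)}|,\qquad \hat V_j=\frac{\mu Q_j+B_j^2x}{\kappa},$$

$$\Omega_0=\{H_j^*\le B_j\text{ and }Q_j\le q_j\text{ for all }j\},\qquad \Omega_c=\{G\succeq cI\}.$$

**Theorem A.** *Suppose that $d_j\ge\sqrt{2(1+\varepsilon)x\hat V_j}$ for all $j$. Then, with probability at least*

$$1-2\sum_{j\in\Phi}p\Big(1+\frac{\mu q_j}{B_j^2x}\Big)-\mathbb P(\Omega_0^c)-\mathbb P(\Omega_c^c),$$

*we have*

$$R(\hat a)\le\inf_{a\in\mathbb R^\Phi}\Big\{R(a)+\frac4c\sum_{j:\,a_j\ne0}d_j^2\Big\}.\tag{2}$$

This contains the main theorem of [8], its Theorem 2. That theorem uses the weights

$$d_j=\sqrt{2(1+\varepsilon)x\hat V_j}+B_jx/3.$$

It has $4\sum_j$ in place of $2\sum_j$ in the probability, and an unspecified absolute constant in front of both terms on the right of (2). Its second assertion is the special case $\lambda=\psi(f_0)$, where $R(a)=\|f_a-f_0\|_T^2$ in the notation of [8].

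### The Bernstein inequality

Let $H$ be a predictable $\mathbb R^M$-valued process and $\tau$ a finite stopping time. Put

$$S=H\bullet(N-\Lambda)_\tau,\qquad Q=H^2\bullet N_\tau,\qquad H^*=\sup_{m,\,t\le\tau}|H_t^{(m)}|.$$

We use $S$ only on $\{H^*<\infty\}$, where it is defined path by path.

**Theorem B.** *Let $0<w\le v$ be constants. Let $B,V>0$ be any random variables such that*

$$Q+B\sqrt{2xV}\le V.\tag{$\star$}$$

*Then*

$$\mathbb P\Big(S\ge\sqrt{2(1+\varepsilon)xV},\ \ w\le V\le v,\ \ H^*\le B\Big)\le p(v/w).\tag{3}$$

*Moreover, $V=(\mu Q+B^2x)/\kappa$ always satisfies $(\star)$.*

This contains Theorem 3 of [8]. That theorem treats constant $B$, bounded $\tau$ and $V=(\mu Q+B^2x)/\kappa$, under two exponential integrability assumptions. Its threshold is larger by $Bx/3$, and its bound is $2p(v/w)$.

## 2. Previous work and what is new

The proof in [8, §§7.1–7.3] has five stages:

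1. An exponential supermartingale bounds $S$ in terms of the unobservable predictable variation $H^2\bullet\Lambda_\tau$.
2. A second deviation bound, for the martingale $-H^2\bullet(N-\Lambda)$, compares the predictable variation with $Q$.
3. The range of the variance is cut into geometric slices ("peeling"), and a lemma optimizes the exponential parameter on each slice.
4. A stopping argument verifies the exponential integrability assumptions for the dictionary.
5. A deterministic argument gives the oracle inequality.

I know of no simpler published proof of these theorems. Gaïffas and Guilloux [7], Lemler [11], and Bacry, Bompaire, Gaïffas and Muzy [1] prove related observable inequalities. They also start from bounds involving the predictable variation.

A separate line of work uses the observed variation directly. It is based on a lower bound for $\log(1+y)$ due to Fan, Grama and Liu [5]. In discrete time, Fan and Wang [6] combine this bound with peeling, and Howard, Ramdas, McAuliffe and Sekhon [9] use it to obtain empirical Bernstein confidence sequences. Liu, Ulyanov and Wang [12] carry it to point processes by Itô calculus, and bound the tail on the event that the observed variation stays below a deterministic level. To my knowledge, none of these works derives the inequality or the weights of [8].

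The tools below are therefore known:

- The product in Lemma 1 is the Doléans-Dade exponential; see [3].
- Inequality (4) is a weak form of the bound in [5].
- Integrating over the parameter is the method of mixtures [13, 4]. Keeping only a window of parameters near the optimum is familiar from iterated-logarithm bounds such as [2].
- The use of optimality conditions to obtain leading constant 1 in (2) follows Koltchinskii, Lounici and Tsybakov [10], as does [7].

What is new is the reduction of the theorems of [8] to condition $(\star)$, and the resulting proof. In [8], the variance term is constructed as an upper confidence bound for the predictable variation. We need only that it satisfies $(\star)$, a deterministic fact. The predictable variation never appears, stages 2 and 4 are not needed, and stage 3 becomes one integral. None of the results cited above is assumed.

The paper [8] also estimates $\mathbb P(\Omega_0^c)$ and $\mathbb P(\Omega_c^c)$ for Poisson, Aalen and Hawkes models. Those estimates belong to the applications of the theorem and are not reproved here. They combine with Theorem A unchanged.

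## 3. Proofs

**Lemma 1.** *Let $K$ be predictable with $|K^{(m)}_t|\le1$ for all $m,t$, and let*

$$Z_t=e^{-K\bullet\Lambda_t}\prod_m\ \prod_{0<s\le t:\ \Delta N^{(m)}_s=1}\big(1+K_s^{(m)}\big).$$

*Then $Z\ge0$ and $\mathbb EZ_\tau\le1$.*

*Proof.* Between jumps, $dZ_t=-Z_t\sum_mK_t^{(m)}\lambda_t^{(m)}dt$. At a jump of $N^{(m)}$, $\Delta Z_t=Z_{t-}K_t^{(m)}$. Hence, path by path,

$$Z_t=1+(Z_-K)\bullet(N-\Lambda)_t.$$

Let $C_t=\sum_m(N_t^{(m)}+\Lambda_t^{(m)})$ and $\tau_n=\tau\wedge\inf\{t:C_t\ge n\}$. On $[0,\tau_n]$ we have $C\le n+1$ and $0\le Z\le e^{C}$, so both integrals are bounded. Applying (1) to the positive and negative parts of $Z_-K\mathbf 1_{(0,\tau_n]}$ gives $\mathbb EZ_{\tau_n}=1$. Almost surely $\tau_n=\tau$ for large $n$, and Fatou's lemma finishes the proof. ∎

We also use the following inequality, valid for $|y|\le\beta<1$:

$$y-\log(1+y)=y^2\int_0^1\frac{s\,ds}{1+sy}\le\frac{y^2}{2(1-\beta)}.\tag{4}$$

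### Proof of Theorem B

For each deterministic $u>0$, put $\xi=\sqrt{2x/u}$. Let $Z(u)$ be the variable $Z_\tau$ of Lemma 1 for

$$K=\xi H\,\mathbf 1_{\{|\xi H|\le1\}}.$$

Then $Z(u)$ is nonnegative and jointly measurable in $(u,\omega)$, and $\mathbb EZ(u)\le1$.

Let $A$ be the event in (3). Fix an outcome in $A$, and let $V<u\le(1+\varepsilon)V$. Since $\xi V<\sqrt{2xV}$, condition $(\star)$ gives

$$0\le Q<(1-\xi B)V.$$

In particular $\xi B<1$, so $K=\xi H$ on $[0,\tau]$. Apply (4) at each jump, with $\beta=\xi B$:

$$\log Z(u)\ \ge\ \xi S-\frac{\xi^2Q}{2(1-\xi B)}\ \ge\ \xi S-\frac{\xi^2V}{2}\ \ge\ 2x-x=x.$$

The last step uses $S\ge\sqrt{2xu}$ and $V\le u$.

Thus, on $A$, we have $Z(u)\ge e^x$ throughout $(V,(1+\varepsilon)V]$, which is a subinterval of $[w,(1+\varepsilon)v]$. Therefore

$$e^x\log(1+\varepsilon)\,\mathbf 1_A\le\int_w^{(1+\varepsilon)v}Z(u)\,\frac{du}{u}.$$

By Tonelli's theorem, the right side has expectation at most $\log(1+\varepsilon)+\log(v/w)$. This proves (3).

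Finally, let $V=(\mu Q+B^2x)/\kappa$. Since $\kappa\le\mu-\mu^2/2$, we have $\mu Q+B^2x\le(\mu-\mu^2/2)V$. Dividing by $\mu$ and using the arithmetic–geometric mean inequality,

$$V-Q\ \ge\ \frac{\mu V}{2}+\frac{B^2x}{\mu}\ \ge\ B\sqrt{2xV}.$$

This is $(\star)$. ∎

### Proof of Theorem A

Put $\bar b_j=H_j\bullet\Lambda_T$. On $\Omega_0$,

$$\frac{B_j^2x}{\kappa}\le\hat V_j\le\frac{\mu q_j+B_j^2x}{\kappa}.$$

Apply Theorem B to $H_j$ and to $-H_j$, with $\tau=T$ and these two bounds as $w$ and $v$. By a union bound, with the stated probability $\Omega_0$ holds and

$$G\succeq cI,\qquad |b_j-\bar b_j|\le d_j\quad\text{for all }j.\tag{5}$$

Fix such an outcome. The $H_j$ are bounded on $[0,T]$, so if $\|\lambda\|=\infty$, both sides of (2) are infinite. Otherwise,

$$R(a)=a'Ga-2a'\bar b+\|\lambda\|^2.$$

The first-order conditions for $\hat a$ say that $z=b-G\hat a$ satisfies $|z_j|\le d_j$ and $z_j\hat a_j=d_j|\hat a_j|$. By (5), the vector $r=G\hat a-\bar b=(b-\bar b)-z$ therefore satisfies

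$$|r_j|\le2d_j,\qquad r_j\hat a_j\le0.$$

Take any $a$ and put $h=\hat a-a$. If $a_j=0$, then $r_jh_j\le0$. Expanding the quadratic $R$ at $\hat a$ gives

$$R(\hat a)-R(a)=2r'h-h'Gh\le\sum_{j:\,a_j\ne0}\big(4d_j|h_j|-ch_j^2\big)\le\frac4c\sum_{j:\,a_j\ne0}d_j^2.$$

This is (2). ∎

## 4. A by-product: weights without $\mu$ or a priori upper bounds

In their simulations, the authors of [8, §6.2] replace $B_j$ by the observed supremum $H_j^*$, which their theorem does not cover. Observed suprema also appear in the weights of [1, 7]. Since $B$ may be random in Theorem B, we can use $H_j^*$ while keeping the leading term $\sqrt{2(1+\varepsilon)xQ_j}$. We can also eliminate $\mu$, by taking equality in $(\star)$.

**Corollary.** *Fix constants $0<\beta_j\le B_j$. Put $\tilde B_j=\max(\beta_j,H_j^*)$ and*

$$d_j=\sqrt{1+\varepsilon}\,\Big(x\tilde B_j+\sqrt{x^2\tilde B_j^2+2xQ_j}\Big).$$

*Then (2) holds with probability at least*

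$$1-2\sum_jp\Big(\frac{xB_j^2+q_j}{x\beta_j^2}\Big)-\mathbb P(\Omega_0^c)-\mathbb P(\Omega_c^c).$$

*Proof.* Only outcomes in $\Omega_0$ matter, so we may redefine $\tilde B_j=\beta_j$ outside $\Omega_0$ to make it finite everywhere. Define $V_j$ by $d_j=\sqrt{2(1+\varepsilon)xV_j}$. Then $y=\sqrt{2xV_j}$ solves $y^2=2x\tilde B_jy+2xQ_j$, which is $(\star)$ with equality. On $\Omega_0$,

$$2x\beta_j^2\le V_j\le2x\tilde B_j^2+2Q_j\le2xB_j^2+2q_j.$$

Theorem B applied to $\pm H_j$ shows that $\Omega_0$ and (5) hold with the stated probability. Inequality (2) follows as before. ∎
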